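# Mean-field critical exponents of a diluted hierarchical Ising spin glass in zero and finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a site-diluted long-range Ising spin glass of Dyson's hierarchical type, with square-summable couplings and widely separated levels, has a transition with mean-field exponents. In zero field the nonlinear susceptibility diverges as $(T-T_g)^{-1}$. In a uniform field of any prescribed strength, the spin glass susceptibility diverges with the same exponent $\gamma=1$, on a line close to that of de Almeida and Thouless. Without dilution or field, order sets in at the same $T_g$, with order-parameter exponent 1. The spin autocorrelation obeys lower bounds which, under dynamic scaling, give $z\nu\ge2$. The volume tends to infinity first, at fixed couplings, so the exponents describe the true critical point.

---

Mean-field theory predicts that an Ising spin glass breaks replica symmetry [1] and keeps its transition in a magnetic field, along the de Almeida–Thouless (AT) line [2]. The droplet theory denies both predictions for short-range systems [3]. For the RKKY compound Dy$_x$Y$_{1-x}$Ru$_2$Si$_2$, Tabata *et al* measured $\gamma=1.08$ and $z\nu=1.9$ in zero field, and $z\nu=2.1$ at 500 Oe [4]. They concluded that a long-range spin glass can have a mean-field transition with and without a field, and later measurements supported this [5].

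On the rigorous side, the AT line of the Sherrington–Kirkpatrick model [6] and the susceptibility above it [7] are now known, as is the zero-field transition on the Bethe lattice [8]. For decaying couplings, on a chain [9] or on Dyson's hierarchy [10], mean-field exponents rest on replica calculations [9, 11]. Franz [12] and Franz, Parisi and Ricci-Tersenghi [13] recently proved order and replica symmetry breaking in these two models at sufficiently low temperature. Their theorems give neither the phase boundary nor a critical exponent, and they exclude a uniform field.

This article determines the boundary and the exponents for a class of hierarchical models. Partition $\mathbb Z^3$ into nested cubes, called $k$-blocks, of $n_k$ sites, where $n_0=1$ and each $n_k$ is a power of 8. Let $S_i=o_i\sigma_i$, where $\sigma_i=\pm1$ and the quenched occupations $o_i\in\{0,1\}$ are independent with mean $x$. A $K$-block has the Hamiltonian

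$$-\mathcal H=\sum_{k=1}^K\frac{J_k}{\sqrt{2n_k}}\sum_{k\text{-blocks }B}\ \sum_{i,j\in B}g^k_{ij}S_iS_j+H\sum_iS_i ,\tag{1}$$

with independent standard Gaussians $g^k_{ij}$. For a sufficiently large absolute integer $A$, we assume

$$J_k>0,\qquad \sum_kJ_k^2=1,\qquad J_1^2\ge\tfrac12,\qquad n_k\ge\big(n_{k-1}/J_{k+1}^2\big)^A .\tag{2}$$

An example is $n_{k+1}=n_k^{2A}$ and $J_k^2\propto n_k^{-\alpha}$, with $0<\alpha\le1/(4A^2)$ and $n_1$ large. The variance of a coupling then decays as $r^{-3(1+\alpha)}$, where $r$ is the side of the smallest block containing both sites.

Write $\beta=1/T$, let $\mathbb E$ be the disorder average, and let $\mathcal C_{ij}=\langle S_iS_j\rangle-\langle S_i\rangle\langle S_j\rangle$. The spin glass susceptibility is

$$\chi_{\rm SG}=\lim_{K\to\infty}n_K^{-1}\,\mathbb E\operatorname{tr}\mathcal C^2 .\tag{3}$$

At $H=0$, gauge symmetry gives the nonlinear susceptibility as $\chi_{\rm nl}=-\beta^3(\chi_{\rm SG}-2x/3)$ [14]. We write $R_{12}$ for the overlap of two replicas, the site average of $S_i^1S_i^2$.

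**Theorem 1.** *Fix $x\in(0,1]$, $0<H_1<H_2$ and $T_1>1$, and let $n_1$ be large enough in terms of these numbers. For $H=0$ and for every $H\in[H_1,H_2]$ there is $T_g(H)>0$ such that the limit (3) exists and is finite for $T_g<T\le T_1$, and*

$$\lim_{T\downarrow T_g}(T-T_g)\,\chi_{\rm SG}\ \text{ exists and lies in }(0,\infty).\tag{4}$$

*The function $T_g(H)$ is $C^1$ on $[H_1,H_2]$, and it tends to the AT temperature as $n_1\to\infty$. Just above $T_g$, with a constant $c>0$,*

$$\liminf_{K\to\infty}n_K^{-1}\,\mathbb E\operatorname{tr}\mathcal C^3\ge c\,\chi_{\rm SG}^3 .\tag{5}$$

**Theorem 2.** *Let $x=1$, $H=0$, and let $n_1$ be large enough. There are $c,C>0$ such that, for all $T<T_g$ close enough to $T_g$,*

$$c(T_g-T)^2\le\liminf_{K\to\infty}\mathbb E\langle R_{12}^2\rangle\le\limsup_{K\to\infty}\mathbb E\langle R_{12}^2\rangle\le C(T_g-T)^2 .$$

The proof treats one level at a time, in the spirit of Bleher and Sinai's analysis of the ferromagnet [15]. It is not enough to show that each level is close to mean-field theory. The error made at a fixed level is eventually much larger than $T-T_g$, and it could change the exponent or make the transition discontinuous. We therefore show that these errors are smooth, and we propagate an inequality that excludes a discontinuous transition.

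To state this inequality, take a block of $n$ sites and add to $-\beta\mathcal H$ a quenched Gaussian field of variance $w$ per site. Subtract from every Gaussian term half its variance, which does not depend on $\sigma$. Put $f(w)=-n^{-1}\mathbb E\log Z$.

Next add the term $\sqrt d\,\xi\cdot S-d|S|^2/2$, with partition function $Z_\xi$. Draw $\xi$ with density $Z_\xi/Z$ relative to the standard Gaussian law $\mathbb E_\xi$. This amounts to observing an equilibrium configuration through noise. Define

$$\Phi(d)=\frac1n\,\mathbb E\,\mathbb E_\xi\Big[\frac{Z_\xi}{Z}\,|\langle S\rangle_\xi|^2\Big],\qquad q=\Phi(0),\qquad D=\Phi-q,\qquad\chi=\Phi'(0).\tag{6}$$

With $d$ as time, $\langle S\rangle_\xi$ is a martingale with diffusion matrix $\mathcal C$, and $\mathcal C$ has drift $-\mathcal C^2$ [16]. Itô's formula gives $0\le D\le1$ and

$$\chi=n^{-1}\mathbb E\operatorname{tr}\mathcal C^2,\qquad\Phi''(0)\ge-2n^{-1}\mathbb E\operatorname{tr}\mathcal C^3 .\tag{7}$$

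For $a\ge0$ and $\kappa>0$, call the block *$(a,\kappa)$-stable* if

$$d\ge(1/\chi-a)\,D(d)+\kappa D(d)^2\qquad\text{for all }d\ge0 .\tag{8}$$

This is a quantitative block version of the single-spin criterion for replica symmetry used in [6, 17]. Near the transition we shall have $a=0$.

We also need a differentiation rule. Group the replicas into families. Members of a family share $\xi$, and different families are independent given the quenched disorder. Let $\langle\!\langle\cdot\rangle\!\rangle$ and $\Pr$ refer to all the randomness.

If the labels run over $G$ families of $m$ members, a sum of averages over labels is a polynomial in $G$ and $m$. Let $\sum'$ denote its value at $G=0$, $m=1$. Such a sum is a finite linear combination of averages and can be rearranged like an ordinary sum. Suppose the covariance $\Gamma$ of the quenched Gaussian terms varies, with $\Gamma(S,S)$ independent of $\sigma$. Integration by parts gives

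$$\partial\langle\!\langle F\rangle\!\rangle={\sum_e}'\langle\!\langle F\,\partial\Gamma_e\rangle\!\rangle ,\tag{9}$$

where $e$ runs over unordered pairs of replicas. Indeed, $\ell$ families of sizes $k_i$ carry the factor $Z^{-\ell}\prod_i Z_{\xi_i}^{1-k_i}$. Its exponents are the numbers $G-\ell$ of unused families and $m-k_i$ of unused members.

The derivative in $d$ has the same form, with $\partial\Gamma_e=nR_e$ and with $e$ restricted to pairs within a family. Thus each derivative in $\beta,H,w,d$ costs at most a factor $Cn$, uniformly in $d$. At $d=0$ we have $\partial_wf=q/2$ and

$$\partial_wq=n\langle\!\langle R_{12}^2-4R_{12}R_{13}+3R_{12}R_{34}\rangle\!\rangle\le n\langle\!\langle R_{12}^2-2R_{12}R_{13}+R_{12}R_{34}\rangle\!\rangle=\chi .\tag{10}$$

Now join $M$ independent blocks into one of $N=Mn$ sites, by a level of covariance $NbR_{12}^2/2$, where $b=\beta^2J^2$. Give the new block a field of variance $y$, and mark its quantities with a hat.

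**Proposition.** *Fix $C_0$, and let $\Omega$ be large in terms of $C_0$. Suppose that $n\le\Omega$ and $M\ge\Omega^{A/4}$, that $\beta,H,w,J,b,1/\chi\le C_0$, and that $1/C_0\le\kappa\le1$. Suppose that the old block is $(a,\kappa)$-stable at field variance $w$, and that*

$$y=w-bq\ge0,\qquad1/\chi-a-b\ge1/\Omega .\tag{11}$$

*Then the following hold.*

*(i) Locally, $w$ is a smooth function of $(\beta,H,y)$. The differences $\hat q-q$ and $1/\hat\chi-(1/\chi-b)$, and their derivatives of order at most two in $(\beta,H,y)$, are at most $M^{-1/2}$ in absolute value.*

*(ii) The new block is $(a,\kappa-M^{-1/16})$-stable.*

*(iii) $0\le\hat f-f+bq^2/4\le M^{-1/2}$.*

*Proof.* Exponents in $\Omega^{C}$ are absolute constants. We choose $A$ last, so that each fixed positive power of $M$ below dominates each $\Omega^C$. Derivatives at $y=0$ or $d=0$ are one-sided.

Put $\omega=\Omega^{-2}$. By (8) and (11),

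$$bD(d)\le(1-\omega)d\qquad(d\ge0),\tag{12}$$

even with $2\omega$ in place of $\omega$. By (10), $1-b\,\partial_wq\ge\omega$. So $w-bq(w)=y$ defines $w$ smoothly, with derivatives up to fourth order bounded by $\Omega^C$. The solution stays nonnegative because the left side is at most 0 at $w=0$. It follows that (12) holds throughout a box of side $M^{-7}$ in $(\beta,H,y)$ with a corner at the given point.

Steps 1 and 2 use only (12), which persists when $b$ is lowered at fixed $w$. Write $Q_e=R_e-q$. Interpolating in this way at $d=0$ gives

$$\mathcal E:=\hat f-f+\frac{bq^2}4=\frac14\int_0^b\langle\!\langle Q_{12}^2\rangle\!\rangle_{b'}\,\mathrm db'.\tag{13}$$

*Step 1: large overlap fluctuations.* We use the two-replica interpolation of Guerra and Talagrand [18, 19]. Let either $u\in[q,1]$ and $d\le C_0+2$, or $u\in[-q,q]$ and $d=0$. For the new block put

$$\varphi(R)=\lambda(R-u)-\frac b2(R-u)^2,\qquad\Psi=2\log\mathbb E_\xi\Big[\frac{Z_\xi}{Z}\big\langle e^{N\varphi(R_{12})}\big\rangle_\xi^{1/2}\Big].$$

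For two replicas in one family, $\Pr(R_{12}=u)\le\mathbb E\min(1,e^{\Psi/2})$.

Replace $b$ by $sb$, with $0\le s\le1$, both in the couplings and in $\varphi$. Compensate with fields as follows.

- If $u\ge q$, add $(1-s)bq$ to $y$ and $(1-s)b(u-q)$ to $d$.
- If $u<q$, give the two replicas additional quenched fields of variance $(1-s)bq$ and mutual covariance $(1-s)bu$.

Let $Z^{(2)}$ be the partition function of the pair, including $e^{N\varphi}$. Differentiate $(2/N)\,\mathbb E\log\mathbb E_\xi(Z^{(2)})^{1/2}$ in $s$. The dependence on the overlap inside the pair cancels against the quadratic part of $\varphi$, and the derivative equals

$$\frac{bq^2}2-\frac b2\operatorname{Av}(R-u)^2-\frac b2\operatorname{Av}(R-q)^2\le\frac{bq^2}2 .$$

Here Av denotes averages of overlaps between two pairs. For $u\ge q$ the pairs share $\xi$ in the first average and do not in the second. For $u<q$ the first average compares unlike members of the pairs, and the second compares like members.

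At $s=0$ the old blocks decouple. Let $\psi(u)$ be the mean overlap of the pair in one of them. By Jensen's inequality and Hoeffding's lemma, the value at $s=0$ is at most $-2f+\lambda(\psi(u)-u)+n\lambda^2/2$. Choosing $\lambda=(u-\psi(u))/n$ gives

$$\mathbb E\Psi/N\le2\mathcal E-(u-\psi(u))^2/(2n).\tag{14}$$

For $u\ge q$ we have $\psi(u)=\Phi(d+b(u-q))$. For $u<q$ the two fields have variance $w$ and correlation $\varrho=1-b(q-u)/w$. Expand $\langle S\rangle$ in Hermite polynomials of the field and use $1-\varrho^j\le j(1-\varrho)$. This gives

$$q-\psi(u)\le(1-\varrho)w\chi=b\chi(q-u).$$

Hence at $d=0$, (12) implies $|u-\psi(u)|\ge\omega|u-q|$ on $[-q,1]$.

The variable $\Psi$ is $C\sqrt N$-Lipschitz in the quenched Gaussians. Changing one $o_i$ changes all covariances, and $N\varphi$, by at most $C$. By interpolation it changes the Gaussian mean of $\Psi$ by at most $C$. Gaussian concentration and the bounded-difference inequality give $\Pr(\Psi\ge\mathbb E\Psi+N\delta)\le2e^{-N\delta^2/C}$.

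Assume for now that $\mathcal E\le M^{-1/2}$. For $\zeta\ge M^{-1/5}$, take $\delta=\omega^2\zeta^2/(8n)$ and sum over the at most $2N+1$ overlap values. Within the ranges of $u$ and $d$ above,

$$\Pr\big(|R_{12}-\psi(R_{12})|\ge\omega\zeta\big)\le\exp(-N\zeta^4\Omega^{-11}).\tag{15}$$

It remains to treat overlaps below $-q$ at $d=0$. Put $\eta=M^{-1/100}$ and $\zeta_1=\eta\Omega^{-4}$.

If $2q<\eta$, the interval $[-q-2\zeta_1,-q]$ lies within $2\eta$ of $q$. Otherwise use $u=-q$ and $\zeta=\eta$. Then $\lambda\le0$ and $\varphi\ge-2b\zeta_1^2\ge-\delta/2$ on this interval, so the bound (15) covers it too.

Odd moments of $R_{12}$ are sums of squares, so $\langle e^{-\lambda'R_{12}}\rangle\le\langle e^{\lambda'R_{12}}\rangle$ for $\lambda'\ge0$. Therefore

$$\Pr(R_{12}<-q-2\zeta_1)\le e^{-\lambda'\zeta_1}+e^{\lambda'}\Pr(R_{12}\ge q+\zeta_1).$$

Taking $\lambda'=N\zeta_1^4\Omega^{-11}/2$ and collecting the cases, we get $\Pr(|Q_{12}|>2\eta)\le\exp(-N\eta^5\Omega^{-C})$ at $d=0$.

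For $d>0$, Jensen's inequality applied to $Z_\xi/Z$ shows that the law of a pair has density at most $e^{9dN/2}$ relative to its law at $d=0$. Put $d_*=M^{-1/15}$. For every pair $e$ we conclude that

$$\Pr(|Q_e|>2\eta)\le e^{-\sqrt M}\qquad(0\le d\le2d_*).\tag{16}$$

*Step 2: cavity expansion.* We extend the cavity expansion of [20, 21] to blocks and to $d>0$. Let $\rho_e$ be the overlap in the last old block minus $q$, and write $Q_e=Q_e^-+\rho_e/M$. Up to a constant, the new level and the field together have covariance

$$\tfrac12Nb(Q_e^-)^2+NwR_e+V_e,\qquad V_e=nb\big(Q_e^-\rho_e+\rho_e^2/(2M)\big).$$

Multiply $V_e$ by $s\in[0,1]$. At $s=0$ the last block is independent of the others and has field variance $w$. The others have field variance $w-bq(1-1/M)\ge0$, so the interpolation is legitimate.

By (9), each $s$-derivative inserts a factor $\sum'_eV_e$. In particular the probability in (16) changes by at most a factor $e^{Cn}$ along the interpolation.

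Give weight 1 to each $Q^-_e$ and to $d$, and weight 2 to $1/M$. By (16), a term of weight at least 3100 contributes $O(\Omega^CM^{-31})$, and we call it negligible.

Let $P$ be a monomial of degree $j$ in the overlaps. Exchangeability of the blocks gives

$$\langle\!\langle Q_eP(Q)\rangle\!\rangle=\langle\!\langle\rho_eP(Q)\rangle\!\rangle .$$

Expand both sides in $s$ about 0, up to negligible terms. Averages factorize at $s=0$, and we expand those over the last block in $d$. Write $[P]$ for the average of $P(Q^-)$ at $s=0$. Since $\rho_e$ has mean zero at $s=d=0$, we obtain

$$[Q_eP]-{\sum_{e'}}'L_{ee'}[Q_{e'}P]=\sum(\text{coefficient})\,d^{\,l}M^{-i}[P']+\text{negligible terms}.\tag{17}$$

Each term on the right either has weight at least $j+2$, or has weight $j+1$ and $\deg P'\le j$. The coefficients are built from $nb$ and from averages over one old block and their $d$-derivatives at 0. Together with their derivatives up to fourth order in $(\beta,H,y)$, they are bounded by $\Omega^C$.

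The entry $L_{ee'}$ is $nb$ times the mean of $\rho_e\rho_{e'}$ at $s=d=0$. It takes a value $\ell_0,\ell_1$ or $\ell_2$ according to $|e\cap e'|$. Let $\mathsf S_{ee'}=|e\cap e'|$ and $\mathsf U_{ee'}=1$. By (10),

$$L=b\chi\,I+(\ell_1-\ell_0)\mathsf S+\ell_0\mathsf U,\qquad b\chi-2(\ell_1-\ell_0)=b\,\partial_wq .$$

Counting pairs and setting the total number $Gm$ of replicas to zero gives

$$\mathsf S^2=-2\mathsf S+4\mathsf U,\qquad\mathsf{SU}=\mathsf{US}=-2\mathsf U,\qquad\mathsf U^2=0 .$$

So $I-L$ is invertible in this algebra. The coefficients of its inverse are polynomials in the $\ell_i$, in $(1-b\chi)^{-1}$ and in $(1-b\,\partial_wq)^{-1}$. The last two are at most $1/\omega$.

Solve (17) for $[Q_eP]$ and substitute repeatedly. Each substitution raises the weight, or keeps it and lowers the degree, so the process ends after a bounded number of steps. Up to negligible terms, $[P]$ and $\langle\!\langle P(Q)\rangle\!\rangle$ are therefore polynomials in $d$ and $1/M$ whose terms have weight at least $\deg P$. Their coefficients obey bounds of the same kind as before.

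In particular $\langle\!\langle Q_{12}^2\rangle\!\rangle\le\Omega^C/M$ at $d=0$. Now raise the coupling continuously from 0 to $b$. As long as $\mathcal E\le M^{-1/2}$, (13) gives the better bound $\mathcal E\le\Omega^C/M$. The assumption made in Step 1 therefore never fails. This proves (iii).

*Step 3: smoothness.* For $P=1$, the weight-one part of the right side of (17) is $d\chi\,\iota_e$, where $\iota_e$ indicates that $e$ lies within a family. Since $m=1$, we have $\mathsf S\iota=\mathsf U\iota=0$. Hence

$$\hat\Phi(d)=q+\frac{\chi d}{1-b\chi}+\sum_{2\le l+2i<3100}c_{il}\,d^{\,l}M^{-i}+\mathcal R,\qquad|\mathcal R|\le M^{-30}.\tag{18}$$

This holds throughout the box and for $d\le2d_*$. By (9), the fourth derivatives of $\mathcal R$ in $(\beta,H,y,d)$ are at most $CN^4+\Omega^C\le M^5$. On a cube of side $\delta=M^{-7}$, Taylor's formula gives

$$\|\partial^j\mathcal R\|_\infty\le C\big(\delta^{-j}M^{-30}+\delta^{4-j}M^5\big)\le M^{-1}\qquad(j\le3).$$

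We may therefore differentiate (18) three times. This proves (i), with the better bound $\Omega^C/M$. It also gives $|\hat\Phi'''|\le\Omega^C$ on $[0,d_*]$.

*Step 4: stability.* The nonnegative root of $d=B/\chi+\kappa B^2$ is

$$B_{\chi,\kappa}(d)=\chi d-d^2\Theta,\qquad\Theta=\frac{4\kappa\chi^3}{\big(1+\sqrt{1+4\kappa\chi^2d}\,\big)^2}.$$

Its slope in $d$ is at most $\chi$. Put

$$\chi_a=(1/\chi-a)^{-1},\qquad\chi_b=(1/\chi-a-b)^{-1},\qquad\hat\chi_a=(1/\hat\chi-a)^{-1}.$$

Condition (8) says that $D\le B_{\chi_a,\kappa}$, and Step 3 gives $|\hat\chi_a-\chi_b|\le\Omega^C/M$. Since $\hat D\le1$, we need only consider $d\le C_0+2$.

Let $\bar D=B_{\chi_b,\kappa}(d)$, so that $\bar D=B_{\chi_a,\kappa}(d+b\bar D)$. If $u\ge q+\bar D+\zeta$, then $u-\psi(u)\ge(1-b\chi_a)\zeta\ge\omega\zeta$. Applying (15) with $\zeta=d_*^3=M^{-1/5}$ gives

$$g(d):=\hat D(d)-B_{\chi_b,\kappa}(d)-(\hat\chi_a-\chi_b)d\le2d_*^3 .$$

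For $d\ge d_*$ this implies $g(d)\le2d_*d^2$.

For $d\le d_*$, use $g(0)=0$, $g'(0)=\hat\chi-\hat\chi_a\le0$ and $|g'''|\le\Omega^C$. Taylor's formula gives

$$g(d)/d^2\le g(d_*)/d_*^2+\Omega^Cd_* .$$

In both cases $g(d)\le\Omega^Cd_*d^2$. In the range considered, $\partial_\kappa\Theta\ge1/C$ and $|\partial_\chi\Theta|\le\Omega^C$. Lowering $\kappa$ by $M^{-1/16}$ thus absorbs the errors, and $\hat D\le B_{\hat\chi_a,\,\kappa-M^{-1/16}}$. This is (ii). ∎

The iteration starts from a single site with field variance $v$. Let $X$ be Gaussian with mean $h=\beta H$ and variance $v$, and write $\mathsf t=\tanh X$ and $\mathsf s=\operatorname{sech}X$. Then $q_0=x\,\mathbb E\,\mathsf t^2$ and $\chi_0=x\,\mathbb E\,\mathsf s^4$.

The replica-symmetric branch is the solution of $v=\beta^2q_0$. It is unique for $H>0$ [20], and we take $v=0$ for $H=0$. Along it, $\beta^2\chi_0$ tends to 0 as $\beta\to0$ and to infinity as $\beta\to\infty$. The AT line is $\beta^2\chi_0=1$.

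Lopatto [6] proved the following alternative at every point of the branch with $H>0$ and $\beta^2\chi_0\le1$ (his $\beta^2$ is our $x\beta^2$):

- either $\beta^2(x-q_0)\le1$,
- or $h<v$ and $\Phi'(d)\le\chi_0e^{-d/2}$.

His proof of the last inequality applies to every $d\ge0$. The inequality also holds at $H=v=0$, where $\Phi'(d)=xe^{-d/2}\,\mathbb E_\xi\operatorname{sech}^3(\sqrt d\,\xi)$.

In the first case, $\operatorname{sech}^4<\operatorname{sech}^2$ away from 0 gives $\Phi'(d)<x-\Phi(d)\le\beta^{-2}$. So the site is $(a,\kappa)$-stable for some $a$ with $1/\chi_0-a>\beta^2$. In the second case, $(\chi_0d-D)/d^2$ is continuous and positive on $[0,\infty)$, so the site is $(0,\kappa)$-stable.

Only a compact range of $d$ matters in (8), so both properties persist near the given point. On the AT line $\beta^2(x-q_0)>\beta^2\chi_0=1$ for $H>0$, so the second case applies there.

We next check that cooling at fixed $H$ crosses the AT line transversally. This is clear for $H=0$. For $H>0$, let $\mathbb E_4$ be the average weighted by $\mathsf s^4$, and put $\Lambda=\mathbb E[X\mathsf s^2\mathsf t]/\mathbb E[\mathsf s^2\mathsf t^2]$. On the line, $\mathbb E\,\mathsf t^2=v\,\mathbb E\,\mathsf s^4$. Differentiation along the branch then gives $\mathrm d\log q_0/\mathrm d\log\beta=\Lambda/v$ and

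$$\frac12\,\frac{\mathrm d\log(\beta^2\chi_0)}{\mathrm d\log\beta}=1-2\,\mathbb E_4[X\mathsf t]-\Lambda\,\mathbb E_4[1-5\mathsf t^2].\tag{19}$$

The symmetrized density of $X$ is proportional to $e^{-X^2/2v}\cosh rX$, with $r=h/v<1$. The weight defining $\Lambda$ is thus $X^2e^{-X^2/2v}$ times a decreasing function of $|X|$. Since $X\coth X\le1+X^2/3$, we get $\Lambda\le1+v$.

For odd $\phi$, integration by parts gives

$$\mathbb E_4\phi'=\mathbb E_4\big[\phi\,(4\mathsf t+X/v-r\tanh rX)\big].$$

The choice $\phi=\mathsf t$ gives $\mathbb E_4[1-5\mathsf t^2]\le\mathbb E_4[X\mathsf t]/v$. So (19) is at least $1-(3+1/v)\,\mathbb E_4[X\mathsf t]$. The choice $\phi=X$ shows that this is positive. The crossing is therefore transversal, and hence unique.

*Proof of Theorem 1.* Let $\mathcal P$ be a thin compact neighbourhood, in the variables $p=(\beta,H,v)$, of the branch with $H\in[H_1,H_2]$ between $T_1$ and the AT line. For zero field take instead $H=v=0$ and $1/T_1\le\beta\le2/\sqrt x$.

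By compactness, the site is $(a(p),\kappa_0)$-stable on $\mathcal P$ with a fixed $\kappa_0$. We have $a=0$ near the AT line and in zero field. Wherever $a>0$, the quantity $1/\chi_0-a-\beta^2$ is bounded below by a positive constant.

Let $\theta_k=\sum_{l>k}J_l^2$ and $y_0=v$. Let $q_k$ and $\chi_k$ refer to a $k$-block with field variance $y_k$, and define

$$y_{k+1}=y_k-\beta^2J_{k+1}^2q_k,\qquad Y_k=y_k-\beta^2\theta_kq_k,\qquad\Delta_k=1/\chi_k-\beta^2\theta_k .$$

If every level were exactly mean-field, $Y_k$ and $\Delta_k$ would not depend on $k$.

Put $\Omega_k=n_{k+1}^{2/A}$ and $M_k=n_{k+1}/n_k$. By (2), we have $n_k\le\Omega_k$, $M_k\ge\Omega_k^{A/4}$ and $\theta_{k+1}\ge\Omega_k^{-1/2}$. Conditions (11) for the step from $k$ to $k+1$ read

$$Y_k+\beta^2\theta_{k+1}q_k\ge0,\qquad\Delta_k-a+\beta^2\theta_{k+1}\ge1/\Omega_k .\tag{20}$$

Call $p$ *$k$-regular* if (20) holds at all indices below $k$. We have

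$$Y_{k+1}-Y_k=-\beta^2\theta_{k+1}(q_{k+1}-q_k),\qquad\Delta_{k+1}-\Delta_k=1/\chi_{k+1}-1/\chi_k+\beta^2J_{k+1}^2 .$$

By the Proposition and induction, the increments of $q_k,Y_k,\Delta_k$ and their first two derivatives in $p$ are $O(M_k^{-1/2})$ at $(k+1)$-regular points. So at a $k$-regular point these three functions are $C^2$-close to $q_0,Y_0,\Delta_0$, uniformly in $k$, and the block is $(a,\kappa_0/2)$-stable. The second condition in (20) is automatic where $a>0$.

To pass to the limit, we extend the functions to all of $\mathcal P$. Choose a smooth $\vartheta$ with values in $[0,1]$ that vanishes below $-3/4$ and equals 1 above $-1/2$. Starting from $(Y_0,\Delta_0)$, define

$$(\tilde Y,\tilde\Delta)_{k+1}=(\tilde Y,\tilde\Delta)_k+\vartheta(\Omega_k\tilde Y_k)\,\vartheta(\Omega_k\tilde\Delta_k)\,(Y_{k+1}-Y_k,\ \Delta_{k+1}-\Delta_k).$$

Let $O_k$ be the set where $\tilde Y_k$ and $\tilde\Delta_k$ both exceed $-1/\Omega_k$. By induction, its points are $(k+1)$-regular and satisfy $(\tilde Y,\tilde\Delta)_k=(Y,\Delta)_k$, so the definition makes sense.

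Indeed, on $O_k$ both functions of index $k-1$ exceed $-1/(2\Omega_{k-1})$, so the previous cutoff equals 1. Then (20) follows from $\theta_{k+1}\ge\Omega_k^{-1/2}$, because $q_k$ is bounded below in a field. In zero field, $y_k=q_k=Y_k=0$.

The cutoff costs a factor $C\Omega_k$ in first derivatives. Hence $(\tilde Y,\tilde\Delta)_k$ converges in $C^1(\mathcal P)$ to a pair $(Y,\Delta)$. As $n_1\to\infty$, this pair tends in $C^1$ to

$$(Y_0,\Delta_0)=(v-\beta^2q_0,\ 1/\chi_0-\beta^2).$$

In a field, $\partial_vY_0>1-\beta^2\chi_0\ge0$ on the branch. So $Y=0$ defines a $C^1$ function $v(\beta,H)$ close to the branch. Let $\Delta^*(\beta,H)$ be the value of $\Delta$ there, with $v=0$ in zero field.

By transversality, $\Delta^*$ has a unique zero $\beta_g(H)=1/T_g(H)$. This zero is simple, is $C^1$ in $H$, and lies close to the AT value. Moreover $\Delta^*>0$ for $\beta<\beta_g$. Points with $Y=0$ and $\Delta\ge0$ belong to every $O_k$.

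It remains to remove the auxiliary field. In zero field it is already absent. For $H>0$, fix $\beta<\beta_g$ and $v=v(\beta,H)$. Take an interval $[v-\delta,v]$ with $\delta$ small compared with $\Delta^*$.

By induction, its $k$-regular points form an interval $[v_k,v]$, with either $v_k=v-\delta$ or $y_k(v_k)=0$. To see this, note two facts on $[v_k,v]$:

- The derivative bound gives $\Delta_k\ge\Delta^*-C\delta-CM_k^{-1/2}$, so the second condition in (20) holds.
- The function $y_{k+1}$ is $C^1$-close to $v-\beta^2(1-\theta_{k+1})q_0$, so its slope in $v$ is bounded below by a positive constant. Also $y_{k+1}\le y_k$.

Since $y_k(v)\to0$, it follows that $v_k\to v$ and that $y_k(v_k)=0$ for large $k$. The block at $v_k$ is thus exactly the model (1). Its inverse susceptibility $\Delta_k(v_k)+\beta^2\theta_k$ tends to $\Delta^*$. Therefore

$$\chi_{\rm SG}=1/\Delta^*(\beta,H),$$

which proves (4). Near $T_g$ we have $a=0$, so (8) gives $\Phi''(0)\le-\kappa_0\chi^3$. With (7), this proves (5). ∎

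For the ordered side we use two results on the undiluted model in zero field.

- The averaged logarithm of the partition function is jointly concave in the variances of the Gaussian couplings. This theorem is due to Pei and is proved as Lemma 6 of [12].
- Take a Gaussian system whose law is invariant under the automorphisms of the binary hierarchy. Adding a level of strength $b$ on the whole system, instead of on blocks of $n$ sites, raises $\mathbb E\log Z$ per site by at most $4096\sqrt{b/n}$. This is Lemma 4 of [12].

Let $U_l$ be the mean squared overlap of an $l$-block inside a $K$-block. As in equation (13) of [12], move the variance of level $l+1$ down to level $l$ and use the tangent given by concavity. The two results then give

$$0\le U_l-U_{l+1}\le16384\,(\beta^2J_{l+1}^2n_l)^{-1/2}.\tag{21}$$

*Proof of Theorem 2.* At $v=0$, the function $\Delta_k$ is $C^1$-close to $1-\beta^2$, and $\theta_{k+1}\le1/2$. So the left side of the second condition in (20) decreases in $\beta$, and the $k$-regular values of $\beta$ form an interval. Also $\Delta_k(\beta_g)=O(M_k^{-1/2})$.

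Hence for $\beta$ slightly above $\beta_g$ there is a last $k$ such that $\beta$ is $k$-regular. The failure of (20) at this $k$ gives $-\Delta_k\ge2/\Omega_k$. Put

$$m_0=1/\chi_k,\qquad b_*=\beta^2(J_{k+1}^2+\dots+J_K^2),\qquad\mu=b_*-m_0=-\Delta_k-\beta^2\theta_K .$$

For large $K$ we have $\mu\ge1/\Omega_k$, and $\mu$ lies between two positive multiples of $\beta-\beta_g$.

Now let $v$ range over a small fixed interval $[0,\bar v]$, on which the single site is still stable with $a=0$. There $v=q_0+2q_0^2+O(q_0^3)$ and $1/\chi_0=1+2q_0+O(q_0^2)$.

At $v=0$, symmetry gives $q_j=y_j=0$ and equality in (10). Taking $q_j$ as the variable, $C^2$-closeness gives

$$\frac{\mathrm dy_j}{\mathrm dq_j}(0)=\frac1{\chi_j(0)},\qquad2\le\frac{\mathrm d^2y_j}{\mathrm dq_j^2}\le6,\qquad\frac1{\chi_j}\ge\frac1{\chi_j(0)}+q_j .\tag{22}$$

For $j<k$ these bounds carry (20) from $v=0$ to the whole interval. By induction, (22) holds for all $j\le k$. Write $w(q)$ for $y_k$ as a function of $q=q_k$.

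Rescale the variances of the levels above $k$ by a common factor, so that their total strength is $b$. Let $F(b)$ be the resulting $f$ of the $K$-block. Subtract a constant so that $F(0)=f_k(0)=0$. Then $F$ is increasing and convex, and $4F'(b_*)$ is a weighted mean of $U_{k+1},\dots,U_K$.

By (21) and (2), this mean differs from $U_K=\mathbb E\langle R_{12}^2\rangle$ by at most $n_{k+1}^{-1/3}$, which is negligible compared with $\mu^2$. It suffices to bound $F'(b_*)$ above and below by multiples of $\mu^2$.

The interpolation (13), applied to all levels above $k$ with trial overlap $w/b_*$, gives Guerra's bound $F(b_*)\ge f_k(w)-w^2/(4b_*)$. Take $w=w(\mu/3)$ and use $\partial_wf_k=q/2$ and (22):

$$F(b_*)\ge\frac1{2b_*}\int_0^{\mu/3}(\mu q-3q^2)(m_0+2q)\,\mathrm dq\ge c\mu^3 .$$

For upper bounds, move all these levels down to level $k+1$. This increases $F$, since the mean of the squared overlaps of sub-blocks is at least the square of their mean. Adding a field also increases $F$. We may then apply part (iii) of the Proposition, in two ways.

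First take $w=0$ and $b=b_0:=\max(m_0-\mu,0)$. This gives $F(b_0)\le M_k^{-1/2}$, which is negligible compared with $\mu^3$. Since $b_*-b_0\le2\mu$, convexity gives $F'(b_*)\ge c\mu^2$.

Second take $b=b_*+\mu$ and $q=3\mu$. Conditions (11) hold by (22), so

$$F(b_*+\mu)\le f_k(w(q))-bq^2/4+M_k^{-1/2}\le q^3+M_k^{-1/2}\le28\mu^3 .$$

Convexity gives $F'(b_*)\le28\mu^2$. ∎

We turn to the dynamics above $T_g$. Let each spin be updated by a heat bath at rate 1, and define the equilibrium autocorrelation

$$q(t)=n_K^{-1}\sum_i\mathbb E\big[\langle S_i(t)S_i(0)\rangle-\langle S_i\rangle^2\big].$$

We use the standard variational bound. Project $S$ on a unit eigenvector of $\mathcal C$ with eigenvalue $\lambda>0$. This projection has variance $\lambda$ and Dirichlet form at most 1. By Jensen's inequality for its spectral measure, its autocovariance is at least $\lambda e^{-t/\lambda}$.

Sum over the eigenvectors and apply Hölder's inequality with (5). For every integer $j\ge1$, just above $T_g$ and in both zero and finite field,

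$$\liminf_{K\to\infty}\int_0^\infty t^jq(t)\,\mathrm dt\ge j!\,\chi_{\rm SG}\,(c\chi_{\rm SG}^2)^j\ge c_j\,(T-T_g)^{-2j-1}.\tag{23}$$

Suppose, as in dynamic scaling, that $q(t)$ is bounded by a rapidly decreasing function of $t/\tau$, with $\tau\propto(T-T_g)^{-z\nu}$. The integral is then at most $C_j\tau^{j+1}$. Letting $j\to\infty$ gives $z\nu\ge2$, the mean-field value. The bound (23) itself needs no scaling hypothesis.

In conclusion, the diluted spin glass (1)–(2) has a transition with $\gamma=1$ in zero field and in a uniform field, as proposed for Dy$_x$Y$_{1-x}$Ru$_2$Si$_2$ in [4]. Without dilution or field, order appears exactly where the susceptibility diverges, and the root-mean-square overlap grows linearly. To our knowledge these are the first critical exponents proved for an Ising spin glass with centred long-range couplings that decay with distance. The proof needs widely separated hierarchical levels and does not cover the RKKY interaction itself. We have not proved $z\nu\le2$, or replica symmetry breaking below $T_g(H)$ in a uniform field.

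**References**

[1] Parisi G 1979 *Phys. Rev. Lett.* **43** 1754

[2] de Almeida J R L and Thouless D J 1978 *J. Phys. A* **11** 983

[3] Fisher D S and Huse D A 1986 *Phys. Rev. Lett.* **56** 1601

[4] Tabata Y, Matsuda K, Kanada S, Waki T, Nakamura H, Sato K and Kindo K, arXiv:0908.1937

[5] Tabata Y *et al*, arXiv:1009.6115, arXiv:1101.3618 and arXiv:1705.10241

[6] Lopatto P, arXiv:2604.11921

[7] Kusuoka S and Nakajima S, arXiv:2608.23413

[8] Chayes J T, Chayes L, Sethna J P and Thouless D J 1986 *Commun. Math. Phys.* **106** 41

[9] Kotliar G, Anderson P W and Stein D L 1983 *Phys. Rev. B* **27** 602

[10] Dyson F J 1969 *Commun. Math. Phys.* **12** 91; Franz S, Jörg T and Parisi G 2009 *J. Stat. Mech.* P02002

[11] Castellana M and Parisi G, arXiv:1006.5628; Castellana M and Barbieri C, arXiv:1503.00066

[12] Franz S, arXiv:2612.43423, which also reports independent work on zero-field order by Okuyama and Ohzeki

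[13] Franz S, Parisi G and Ricci-Tersenghi F, arXiv:2612.47081

[14] Chalupa J 1977 *Solid State Commun.* **22** 315

[15] Bleher P M and Sinai Ya G 1973 *Commun. Math. Phys.* **33** 23

[16] Eldan R 2013 *Geom. Funct. Anal.* **23** 532

[17] Jagannath A and Tobasco I 2017 *Probab. Theory Relat. Fields* **167** 615

[18] Guerra F 2003 *Commun. Math. Phys.* **233** 1

[19] Talagrand M 2006 *Ann. Math.* **163** 221

[20] Talagrand M 2011 *Mean Field Models for Spin Glasses* vols I and II (Berlin: Springer)

[21] Bardina X, Márquez-Carreras D, Rovira C and Tindel S, arXiv:math/0211422
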